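\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\dd}{\partial}

\title[Complete integrability is not a topological invariant]
{A short proof that complete integrability\\ is not a topological invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinheiro and Reis exhibited two topologically equivalent foliations by curves
on $(\C^3,0)$, only one of which has two independent holomorphic first
integrals. We give a short, elementary and self-contained proof of their
theorem, for the same two foliations. After one change of coordinates, the
equivalence is given by a formula, and non-integrability follows by counting
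the zeros of a polynomial. The equivalence obtained is bi-Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

Two germs of foliations are \emph{topologically equivalent} if a germ of
homeomorphism takes the leaves of one onto the leaves of the other. A
\emph{first integral} of a vector field $V$ is a function $f$ with $V(f)=0$.
Two first integrals $f_1,f_2$ are \emph{independent} if
$df_1\wedge df_2\not\equiv0$.\footnote{This is the standard meaning, and the
one intended in \cite{PR}, where two powers of the same function are treated as
dependent.} Consider the vector fields
\begin{align*}
X&=2xy\,\dd_x+(x^3+2y^2)\,\dd_y-2yz\,\dd_z,\\
Y&=x(x-2y^2-y)\,\dd_x+y(x-y^2-y)\,\dd_y-z(x-y^2-y)\,\dd_z
\end{align*}
on $(\C^3,0)$. The singular set of each is the $z$-axis. The main theorem of
Pinheiro and Reis \cite[Theorem~1.1]{PR} says that their foliations are
topologically equivalent, and that $X$ has two independent holomorphic first
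integrals while $Y$ does not. We prove it in a slightly stronger form.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] The functions $xz$ and $(y^2-x^3)z^2$ are independent first
integrals of $X$.
\item[(b)] Every holomorphic, or even formal, first integral of $Y$ is a power
series in $yz$. In particular, $Y$ does not have two independent holomorphic
first integrals.
\item[(c)] The foliations of $X$ and $Y$ are topologically equivalent. The
equivalence can be chosen to be bi-Lipschitz, and a $C^\infty$ diffeomorphism
off the $z$-axis.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
On $(\C^2,0)$, having a non-constant holomorphic first integral is a
topological invariant, by Mattei and Moussu \cite{MM}. The meromorphic analogue
fails. Suzuki \cite{S} showed that the foliation of $Y|_{z=0}$ has no
non-constant meromorphic first integral, and Cerveau and Mattei \cite{CM} showed
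that it is topologically equivalent to that of $X|_{z=0}$, which has one.
Klughertz later classified topologically the plane foliations that become
regular after one blow-up; see \cite[\S1.1]{CG}. These planar results do not by
themselves give (c), because a planar equivalence must still be lifted to
$\C^3$, continuously up to the singular axis.

The only earlier proof of the three-dimensional theorem that I know is that of
\cite{PR}; see also the survey \cite{Re}. It blows up the $z$-axis and builds a
local conjugacy near a tangency point. It then trivializes two bidisc bundles,
and extends the conjugacy by showing that a loop of homeomorphisms of the bidisc
is null-homotopic. That step relies on the corresponding planar step of
\cite{CM}. Non-integrability is deduced from Suzuki's theorem. (A separate
result of \cite{PR}, on isolated singularities, has been generalized by Rib\'on
\cite{Ri} and is not our subject.)

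\subsection*{What is new}
We find coordinates in which the two fields have the \emph{same} first integral
$xz$ and differ in a single term. The equivalence can then keep $x$ and $z$
fixed. It is given by formulas \eqref{G} and \eqref{Phi} below, and it is a
homeomorphism because it is the identity plus a contraction. No bundle
trivialization, homotopy argument or lifting is needed. In the same coordinates,
a two-term recursion for polynomials replaces Suzuki's theorem. The bi-Lipschitz
property and the description of all formal first integrals come at no extra
cost.

We use none of the results quoted above. The only tools are local flows of
holomorphic vector fields, a cut-off function, and the inverse function theorem
in its smooth and Lipschitz forms. The idea of matching the foliations at the
tangency by a square root, and following the leaves elsewhere, goes back to
\cite{CM}.

\section{A common form for the two vector fields}

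Let $R=x\,\dd_x+y\,\dd_y-z\,\dd_z$. We compare
\[
X=2yR+x^3\,\dd_y\qquad\text{with}\qquad Z:=2yR+x(x+y)^2\,\dd_y .
\]
Both fields vanish exactly on the $z$-axis, and they coincide on the invariant
plane $\{x=0\}$. Off this plane we use the coordinates
$(x,t,c)=(x,\,y/x,\,xz)$. Since $R(t)=R(c)=0$, in these coordinates
\begin{equation}\label{XZ}
X=x^2\bigl(2t\,\dd_x+\dd_t\bigr),\qquad
Z=x^2\bigl(2t\,\dd_x+(1+t)^2\,\dd_t\bigr).
\end{equation}
So the leaves of $X$ in $\{x\ne0\}$ are the components of the fibres of the
submersion $(t^2-x,\,c)$. In particular, $c=xz$ and
$c^2(t^2-x)=(y^2-x^3)z^2$ are independent first integrals. This proves (a).

\begin{lemma}
There is a germ of biholomorphism $\Theta$ of $(\C^3,0)$ such that $Y$ is a
unit times $\Theta^*Z$, and $\Theta^*(xz)=yz$.
\end{lemma}

\begin{proof}
Put $q=y+y^2$, $u=-2\log(1+y)$, $w=x/q-1$, and
\[
\Theta(x,y,z)=\Bigl(u,\ \frac uq\,(x-q),\ \frac yu\,z\Bigr).
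\]
Since $u/q$ and $y/u$ are holomorphic units, $\Theta$ is holomorphic. Its linear
part $(-2y,\,2y-2x,\,-z/2)$ is invertible. It pulls back the functions $x,t,c$
to $u,w,yz$.

We have $Y(x)=x(qw-y^2)$, $Y(y)=yqw$ and $Y(z)=-zqw$. Hence $Y(yz)=0$ and
\[
Y(u)=-2y^2w,\qquad
Y(w)=(1+w)\bigl(qw-y^2-(1+2y)yw\bigr)=-y^2(1+w)^2 .
\]
Comparing with \eqref{XZ} gives $Y=-(y/u)^2\,\Theta^*Z$ on $\{y\neq0\}$, and so
everywhere.
\end{proof}

It therefore suffices to prove (b) and (c) with $Z$ and $xz$ in place of $Y$
and $yz$.

\section{Proof of (b)}

Let $f\in\C[[x,y,z]]$ satisfy $Z(f)=0$. Since $x^iy^jz^k=c^kx^{i+j-k}t^j$, we
can regroup its monomials as
\[
f=\sum_{k\ge0}\ \sum_{n\ge-k}c^kx^nP_{k,n}(t),
\]
where each $P_{k,n}$ is a polynomial. Fix $k$ and write $P_n=P_{k,n}$, with
$P_n=0$ for $n<-k$. By \eqref{XZ}, the vanishing of the coefficient of
$c^kx^{n+1}$ in $Z(f)$ says that
\begin{equation}\label{rec}
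2n\,t\,P_n=-(1+t)^2P_{n-1}'\qquad(n\in\mathbb Z).
\end{equation}
By upward induction, $P_n=0$ for all $n<0$.

Suppose that $P_0$ has degree $d\ge1$. By \eqref{rec} and induction, for every
$n\ge1$ the polynomial $P_n$ has degree exactly $d$ and vanishes at $t=-1$ to
order at least $n+1$. For $n=d$ this is impossible. So $P_0$ is constant, and
\eqref{rec} gives $P_n=0$ for all $n>0$. Thus $f$ is a power series in $c=xz$.
\qed

\section{Proof of (c)}

Below, $D$ denotes the real derivative and $\|\cdot\|$ the Euclidean operator
norm.

\subsection*{Step 1: a map of the $t$-line}
By \eqref{XZ}, near $t=0$ the field $Z$ has the first integral $\varphi(t)-x$,
where
\[
\varphi(t)=\int_0^t\frac{2\tau\,d\tau}{(1+\tau)^2}=t^2+O(t^3).
\]
Write $\varphi=\psi^2$, with $\psi(t)=t+O(t^2)$ holomorphic near $0$. Take a
smooth function $\chi\colon\C\to[0,1]$ equal to $1$ on $|t|\le3$ and to $0$ on
$|t|\ge4$. For small $r>0$, define $g\colon\C\to\C$ by
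\[
g(t)=t+\chi(t/r)\bigl(\psi(t)-t\bigr).
\]
Then $g^2=\varphi$ on $|t|\le3r$, and $g(t)=t$ on $|t|\ge4r$. Uniformly in $t$,
we have $|g(t)-t|=O(r^2)$ and $\|Dg(t)-I\|=O(r)$. Fix $r<1/8$ so small that
\begin{equation}\label{small}
|g(t)-t|+2\,\|Dg(t)-I\|\le\tfrac14\qquad\text{for all }t\in\C .
\end{equation}
As $g(0)=0$, this gives $|g(t)-t|\le|t|/8$, so $g$ vanishes only at $0$. Extend
$g$ to the Riemann sphere $\Ch$ by $g(\infty)=\infty$.

\subsection*{Step 2: the formula}
By \eqref{XZ}, where $t\ne0$ the leaves of $X$ and of $Z$ are given by
$c=\text{const}$ and, respectively,
\[
\frac{dt}{dx}=\frac1{2t},\qquad\qquad \frac{dt}{dx}=\frac{(1+t)^2}{2t}.
\]
In the coordinate $s=1/t$ these equations read $ds/dx=-s^3/2$ and
$ds/dx=-s(1+s)^2/2$. They are therefore holomorphic on $\Ch\setminus\{0\}$, with
a stationary point at $t=\infty$. Let $A_x$ and $B_x$ be their respective local
flows, with complex time $x$. Wherever the terms are defined, we have
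\begin{equation}\label{flows}
A_x(t)^2=t^2+x,\qquad\qquad \varphi(B_x(t))=\varphi(t)+x .
\end{equation}

By compactness, there is $\delta>0$ such that, for $|x|<\delta$, the map
$A_x\circ g\circ B_{-x}$ is defined on $\{r\le|t|\le\infty\}$, and $B_{-x}$ maps
$\{r\le|t|\le2r\}$ into $\{|t|<3r\}$. For $|x|<\delta$ put
\begin{equation}\label{G}
G(x,t)=\begin{cases}
g(t)&\text{if }|t|<2r,\\[2pt]
A_x\bigl(g(B_{-x}(t))\bigr)&\text{if }|t|>r.
\end{cases}
\end{equation}
The two expressions agree on the overlap. Indeed, by \eqref{flows} the square of
the second one is there
\[
g(B_{-x}(t))^2+x=\varphi(B_{-x}(t))+x=\varphi(t)=g(t)^2\ne0 .
\]
So they agree up to a sign, which is continuous in $x$ and equals $+1$ at $x=0$.
Thus $G$ is smooth and $G(0,t)=g(t)$. It is finite for finite $t$, because
$\infty$ is stationary for both flows. Define
\begin{equation}\label{Phi}
\Phi(x,y,z)=\bigl(x,\ x\,G(x,y/x),\ z\bigr)\quad\text{for }0<|x|<\delta,
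\qquad \Phi(0,y,z)=(0,y,z).
\end{equation}

\subsection*{Step 3: $\Phi$ maps leaves of $Z$ into leaves of $X$}
On $\{x=0\}$ this is clear, since there $\Phi$ is the identity and $X=Z$. On
$\{x\ne0\}$, the map $\Phi$ reads $(x,t,c)\mapsto(x,G(x,t),c)$. It preserves
$c$, and by \eqref{flows} it pulls back $t^2-x$ to
\[
G(x,t)^2-x=\begin{cases}
\varphi(t)-x&\text{if }|t|<2r,\\[2pt]
g(B_{-x}(t))^2&\text{if }|t|>r.
\end{cases}
\]
Both expressions are locally constant along the leaves of $Z$. For the first,
this was noted in Step~1. For the second, $B_{-x}(t)$ is the value at time $0$
of the solution through $(x,t)$. Hence $\Phi$ maps each leaf of $Z$ in
$\{x\neq0\}$ to a connected subset of a fibre of $(t^2-x,\,c)$, that is, into a
leaf of $X$.

\subsection*{Step 4: $\Phi$ is the identity plus a contraction}
Write $\Phi(x,y,z)=(x,\,y+e(x,y),\,z)$. We estimate $e$ near the origin of
$\C^2$, on two cones with the origin removed.

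\smallskip
\emph{The cone $|y|\le|x|$.} Here $e=x\,E(x,t)$, where $E(x,t)=G(x,t)-t$ is
smooth and $|t|\le1$. The form $dt=(dy-t\,dx)/x$ has norm at most $2/|x|$, so
\[
\|De\|\le|E|+|x|\,\|D_xE\|+2\,\|D_tE\| .
\]
As $x\to0$, the right side converges uniformly on $|t|\le1$ to the left side of
\eqref{small}. So $\|De\|\le\frac12$ for small $x$.

\smallskip
\emph{The cone $|x|\le|y|$.} Here $s=x/y$ satisfies $|s|\le1$. Since $g$ is the
identity on $|t|\ge\frac12$, we have $G(x,\cdot)=A_x\circ B_{-x}$ for small $x$.
This map is holomorphic in $(x,s)$, fixes $s=0$, and is the identity when $x=0$.
In the coordinate $s$ it therefore reads $s\mapsto s\,v(x,s)$, with $v$
holomorphic and $v(0,s)=1$. Write $1/v=1+xW$, with $W$ holomorphic near
$\{0\}\times\{|s|\le1\}$. Then $G=t\,(1+xW)$, and so
\[
e(x,y)=xy\,W(x,x/y).
\]
This also holds when $x=0$, so $e$ is smooth across $\{x=0,\ y\ne0\}$. The form
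$ds=(dx-s\,dy)/y$ has norm at most $2/|y|$, so $\|De\|=O(|y|)$.

\smallskip
Consequently, on a small ball $U$ about $0\in\C^2$, the function $e$ is smooth
with $\|De\|\le\frac12$ away from the origin. It is continuous at the origin,
because $e=O(|x|)$ on both cones. Hence $e$ is $\frac12$-Lipschitz on $U$.

So $\Phi$ is the identity plus a contraction. By the Lipschitz inverse function
theorem, it is a bi-Lipschitz homeomorphism of $U\times\C$ onto an open
neighbourhood of $0$. It fixes the $z$-axis pointwise. Off that axis it is a
$C^\infty$ diffeomorphism, since $\|D\Phi-I\|\le\frac12$. By Step~3, this
diffeomorphism carries the tangent planes of the leaves of $Z$ onto those of the
leaves of $X$. It therefore takes the leaves of $Z$ in $U\times\C$ onto the
leaves of $X$ in $\Phi(U\times\C)$. The map $\Phi\circ\Theta$ is the required
equivalence between the foliations of $Y$ and $X$. \qed

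\begin{remark}
A reader comparing the two proofs should note that the September 2012 arXiv
version of \cite{PR} uses $-ye^{y/x}z$ as a first integral of $Y$. For the field
as printed there, and here, $Y(yz)=0$ while $Y(y/x)=y^3/x$. So the exponential
factor has to be omitted.
\end{remark}

\begin{thebibliography}{MM}

\bibitem[CG]{CG} G. Calsamiglia and Y. Genzmer,
\emph{Classification and moduli spaces of dicritical singularities},
arXiv:1406.6498.

\bibitem[CM]{CM} D. Cerveau and J.-F. Mattei,
\emph{Formes int\'egrables holomorphes singuli\`eres},
Ast\'erisque \textbf{97} (1982).

\bibitem[MM]{MM} J.-F. Mattei and R. Moussu,
\emph{Holonomie et int\'egrales premi\`eres},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem[PR]{PR} S. Pinheiro and H. Reis,
\emph{Topological aspects of completely integrable foliations},
arXiv:1209.2956 (2012).

\bibitem[Re]{Re} H. Reis,
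\emph{Complex ODEs, singularity theory and dynamics},
Commun. Math. \textbf{32} (2024), no.~3; arXiv:2312.01505.

\bibitem[Ri]{Ri} J. Rib\'on,
\emph{Completely integrable foliations: singular locus, invariant curves and
topological counterparts}, arXiv:2501.04110.

\bibitem[S]{S} M. Suzuki,
\emph{Sur les int\'egrales premi\`eres de certains feuilletages analytiques
complexes}, in Lecture Notes in Math. \textbf{670}, Springer.

\end{thebibliography}

\end{document}
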